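\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\red}{{\text{\rm red}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\title[Krull monoids with few factorizations of equal length]{A characterization of Krull monoids with few factorizations of equal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Krull monoid $H$, let $\mathsf N_H(\ell)$ be the supremum of the number of factorizations of length $\ell$ of an element of $H$. Geroldinger and Zhong characterized the Krull monoids with $\mathsf N_H(\ell)\le 1$. We characterize all Krull monoids with $\mathsf N_H(\ell)=o(\ell^2)$ by their class groups and the classes of their prime divisors. For torsion class groups we obtain a structure theorem for every degree of growth. It shows that $\mathsf N_H(\ell)=O(\ell^d)$ forces the class group to be a direct sum of at most $2d+1$ homocyclic groups.
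\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{1}

All monoids in this paper are commutative and cancellative. Let $H$ be an atomic monoid and let $A$ be the set of atoms of $H_{\red}$. The \emph{group of relations} $\Lambda(H)$ is the kernel of the natural map from $\Z^{(A)}$ onto the quotient group of $H_{\red}$. We denote by
\begin{itemize}
\item $\mathsf r(H)$ the rank of $\Lambda(H)$;
\item $\delta(H)$ the rank of the subgroup of relations whose entries have sum zero;
\item $\mathsf N_H(\ell)$ the supremum, over all $a\in H$, of the number of factorizations of $a$ of length $\ell$.
\end{itemize}
Then $\delta(H)=\mathsf r(H)$ if $H$ is half-factorial, and $\delta(H)=\mathsf r(H)-1$ otherwise. The function $\mathsf N_H(\ell)$ grows like $\ell^{\delta(H)}$ (Lemma \ref{growth}). The monoid is called \emph{length-factorial} if $\mathsf N_H(\ell)\le1$ for all $\ell$, that is, if $\delta(H)=0$.

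Length-factoriality goes back to Coykendall and Smith \cite{CS}, who proved that for domains it is the same as factoriality (see \cite{BVZ} for semidomains). For monoids it has been characterized through the factorization congruence \cite{CCGS} and through Betti elements \cite{CGOP}. Geroldinger and Zhong \cite[Theorem 1.1]{GZ} determined the class groups and the distribution of prime divisors of all length-factorial Krull monoids. In particular, such a class group has the form $(\Z^t\oplus C_n)^k$, and a nonzero class contains at most one prime divisor. Their theorem is the case $\delta(H)=0$ of the problem studied here. We solve the problem for $\delta(H)\le1$ and arbitrary class groups, and we prove a structure theorem for arbitrary $\delta(H)$ and torsion class groups.

For a Krull monoid $H$ with class group $\mathcal C(H)$, let $P^*$ be the set of prime divisors lying in nonzero classes. The group $\mathcal C(H)$ and the classes $[p]$, for $p\in P^*$, determine $H_{\red}$ up to a free abelian factor.

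Our first result needs some parameters. A \emph{datum} consists of a finite set $A=X\uplus Y\uplus W$ and of integers $\alpha_a\ge0$ for $a\in Y\cup W$ and $\beta_a\ge0$ for $a\in X\cup W$, with $\alpha_w+\beta_w>0$ for all $w\in W$. We put $|\alpha|=\sum\alpha_a$, $|\beta|=\sum\beta_a$, and
\[
X_0=\{x\in X\colon\beta_x=0\},\quad X_1=X\setminus X_0,\quad Y_0=\{y\in Y\colon\alpha_y=0\},\quad Y_1=Y\setminus Y_0 .
\]
We consider three types of data. To each we attach a set $\Pi\subset\N_0^A$, whose elements we write as formal sums $p=\sum_{a}p(a)a$.

The datum is of \emph{type I} if $Y=\emptyset$, $|\beta|=0$, $|X|\ge2$, and $|\alpha|\ge2$. In this case
\[
\Pi=\{w+\alpha_wx\colon w\in W,\ x\in X\}.
\]
Next suppose that
\begin{equation}\label{ineq}
X_0\ne\emptyset,\quad Y_0\ne\emptyset,\quad\text{and}\quad \min\big\{|X|,\ |Y|,\ |\alpha|,\ |\beta|,\ |\alpha|+|\beta|-|X_1|-|Y_1|\big\}\ge2 .
\end{equation}
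Then the datum is of \emph{type II} if $X_1=\emptyset$, and of \emph{type III} if $X_1$ and $Y_1$ are both nonempty. In these cases $\Pi$ is the set of the following vectors, where a vector listed several times is counted once:
\begin{align}
&w+\alpha_wx+(\beta_w+\alpha_w\beta_x)y' &&(w\in W,\ x\in X,\ y'\in Y_0),\tag{P1}\\
&w+\beta_wy+(\alpha_w+\beta_w\alpha_y)x' &&(w\in W,\ y\in Y,\ x'\in X_0),\tag{P2}\\
&x+\beta_xy+(\alpha_y\beta_x-1)x' &&(x\in X_1,\ y\in Y_1,\ x'\in X_0),\tag{P3}\\
&y+\alpha_yx+(\alpha_y\beta_x-1)y' &&(x\in X_1,\ y\in Y_1,\ y'\in Y_0).\tag{P4}
\end{align}

\begin{theorem}\label{main1}
For a Krull monoid $H$ that is not factorial, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathsf N_H(\ell)=o(\ell^2)$ as $\ell\to\infty$.
\item[(b)] $\mathsf N_H(\ell)\le\ell+1$ for all $\ell\in\N$.
\item[(c)] There is a datum of type I, or a datum of type II or III with $(|\alpha|,|\beta|)\ne(|X|,|Y|)$, and an identification of $P^*$ with $\Pi$, such that $\mathcal C(H)$ is the abelian group with generators $[p]$, for $p\in\Pi$, and defining relations
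\begin{equation}\label{pres}
\sum_{p\in\Pi}p(a)\,[p]=0\qquad(a\in A).
\end{equation}
\end{enumerate}
Every datum as in {\rm(c)} belongs to some Krull monoid $H$, and
\[
\mathcal C(H)\cong
\begin{cases}
(\Z^{|W|-1}\oplus C_n)^{|X|-1}&\text{for type I},\\
\Z^{|\Pi|-|A|+2}\oplus C_{n'}^{|X|-1}\oplus C_n^{|Y|-1}&\text{for type II},\\
\Z^{|\Pi|-|A|+2}\oplus C_n^{|X_0|+|Y_0|-1}&\text{for type III}.
\end{cases}
\]
Here, with $w,x,y$ running through $W,X_1,Y_1$ respectively,
\begin{itemize}
\item $n=\gcd\{\alpha_w\}$ for type I;
\item $n=\gcd\{\beta_w\}$ and $n'=\gcd\{\alpha_w,\ n\alpha_y\}$ for type II;
\item $n=\gcd\{\alpha_w,\ \beta_w,\ \alpha_y\beta_x-1\}$ for type III.
\end{itemize}
Moreover, $H$ is length-factorial if and only if the datum is of type I and $|\alpha|\ne|X|$.
\end{theorem}

The characterization in \cite{GZ} is the subcase named in the last sentence, with $|X|=k+1$ and $(\alpha_w)_{w\in W}=(s_0,\ldots,s_t)$.

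Theorem \ref{main1} concerns normal affine monoids of embedding codimension at most two, and here the closest earlier work is due to Dueck, Ho\c sten, and Sturmfels \cite{DHS}. They proved that a normal toric ideal of codimension two is minimally generated by a Gr\"obner basis with squarefree initial monomials. The normal form in our Lemma \ref{basis} is close to what their case analysis yields, although our proof is different. What we add is the explicit parametrization and the determination of the prime divisors and the class groups. For the classification of complete intersections among normal affine monoids we refer to Watanabe \cite{Wa} and Nakajima \cite{Na}.

Our second result puts no restriction on $\delta(H)$. For torsion class groups it says that the prime divisors, whose number is not bounded in terms of $\delta(H)$, fall into at most $\mathsf r(H)\le\delta(H)+1$ blocks, which interact only through their sums.

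\begin{theorem}\label{main2}
Let $H$ be a Krull monoid that is not factorial.
\begin{enumerate}
\item $\delta(H)$ is finite if and only if $P^*$ is finite. Every nonzero class contains at most $\delta(H)+1$ prime divisors.
\item Suppose that $\mathcal C(H)$ is a torsion group, and let $r\in\N$. Then $\mathsf r(H)=r$ if and only if there are an integer $m\in[1,r]$, integers $n_i\ge2$ and $k_i\ge0$ for $i\in[1,m]$, and a labelling $P^*=\{p_{i,j}\colon i\in[1,m],\ j\in[0,k_i]\}$ without repetitions, such that the classes $e_{i,j}=[p_{i,j}]$ and $h_i=e_{i,0}+\ldots+e_{i,k_i}$ have the following properties.
\begin{enumerate}
\item[(S1)] $\ord(e_{i,j})=n_i$ for all $i\in[1,m]$ and $j\in[0,k_i]$, and
\[
\mathcal C(H)=\langle h_1,\ldots,h_m\rangle\oplus\bigoplus_{i=1}^m\bigoplus_{j=1}^{k_i}\langle e_{i,j}\rangle .
\]
\item[(S2)] $h_i\in\langle h_\nu\colon\nu\ne i\rangle$ for all $i\in[1,m]$.
\item[(S3)] The equation $y_1h_1+\ldots+y_mh_m=0$ has exactly $r$ componentwise minimal nonzero solutions $y\in\prod_{i=1}^m[0,n_i-1]$.
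\end{enumerate}
In this case $\delta(H)=r$ if all solutions in {\rm(S3)} satisfy $\sum_i(k_i+1)y_i/n_i=1$, and $\delta(H)=r-1$ otherwise. Every finite abelian group with a family $(e_{i,j})$ satisfying {\rm(S1)} and {\rm(S2)} arises from a Krull monoid.
\end{enumerate}
\end{theorem}

The substance of the second part is the bound $m\le r$. For $r=1$ it gives $m=1$ and $h_1=0$, which recovers the torsion case of \cite[Theorem 1.1]{GZ}. Its proof uses the nonvanishing of Dirichlet $L$-functions at $1$, an idea taken from the terminal lemma of Morrison--Stevens \cite{MS} and Reid \cite{Re} and from its generalization by Celaya \cite{Ce}.

Both bounds in Theorem \ref{main2} are attained. For $d\ge1$, the Krull monoid with class group $\Z$ having $d+1$ prime divisors in the class $1$, two in the class $-1$, and no others satisfies $\delta(H)=d$. A product of $r$ monoids of type I with $|W|=1$ and pairwise distinct values of $n$ has $\mathsf r(H)=r$ and needs $r$ blocks.

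We derive two corollaries. A group of the form $C_n^k$ is called \emph{homocyclic}.

\begin{corollary}[{\bf Class groups}]\label{cor1}
Let $H$ be a Krull monoid and $d\in\N_0$.
\begin{enumerate}
\item If $\delta(H)\le1$, then the torsion subgroup of $\mathcal C(H)$ is a direct sum of at most two homocyclic groups.
\item If $\delta(H)\le d$ and $\mathcal C(H)$ is a torsion group, then the classes $[p]$, for $p\in P^*$, have at most $d+1$ distinct orders, and $\mathcal C(H)$ is a direct sum of at most $2d+1$ homocyclic groups.
\item Every direct sum of $d$ homocyclic groups is the class group of a Krull monoid $H'$ with $\delta(H')\le d$.
\end{enumerate}
\end{corollary}

Thus the class group alone can force many factorizations of equal length. For instance, if $q$ is a prime and $\mathcal C(H)\cong C_q\oplus C_{q^2}\oplus\ldots\oplus C_{q^k}$, then $\delta(H)\ge(k-1)/2$, however the prime divisors are distributed. We do not know whether $2d+1$ can be replaced by $d+1$ when $d\ge2$, nor whether a bound of this kind holds then for the torsion subgroup of an infinite class group.

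\begin{corollary}[{\bf Linear growth and torsion class groups}]\label{cor2}
Let $H$ be a Krull monoid with nontrivial torsion class group. Then $\delta(H)\le1$ if and only if $P^*$ has a labelling satisfying {\rm(S1)} and {\rm(S2)} such that either $m=1$, or $m=2$ and one of the following holds.
\begin{enumerate}
\item[(a)] $h_1=h_2=0$ and $(k_1,k_2)\ne(n_1-1,n_2-1)$.
\item[(b)] $h_2=-h_1$, $\ord(h_1)=n_1<n_2$, and $(k_1,k_2)\ne(n_1-2,n_2/n_1-1)$.
\item[(c)] There are integers $s_1,s_2\ge2$ with $h_2=-s_1h_1$, $\ord(h_1)=n_1=n_2=s_1s_2-1$, and $(k_1,k_2)\ne(s_2-2,s_1-2)$.
\end{enumerate}
\end{corollary}

\section{Background on Krull monoids and their relations}\label{2}

Our general reference is \cite{GHK}. We write $C_n$ for a cyclic group of order $n$, $[a,b]$ for an interval of integers, $\mathcal F(P)$ for the free abelian monoid on $P$, and $\mathsf q(H)$ for the quotient group of $H$. Inequalities between vectors and the rounding of vectors are meant entrywise. For $v\in\Z^{(A)}$, let $v=v^+-v^-$ be its decomposition into nonnegative vectors with disjoint supports, and let $|v^\pm|$ be the sum of the entries of $v^\pm$.

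Let $H$ be a reduced atomic monoid with set of atoms $A$. We regard factorizations as elements of $\N_0^{(A)}$. Two of them belong to the same element precisely when their difference lies in $\Lambda=\Lambda(H)$. Since the identity and the atoms have only one factorization, we have
\begin{equation}\label{L1}
|v^-|\ge2\qquad\text{for all nonzero }v\in\Lambda .
\end{equation}
An atom is prime if and only if it lies in the support of no relation.

The first lemma is an elementary analogue of Halter-Koch's asymptotic formula for the number of factorizations of powers \cite{HK}.

\begin{lemma}\label{growth}
Let $H$ be an atomic monoid and $d\in\N$. If $\delta(H)\le d$, then $\mathsf N_H(\ell)\le(\ell+1)^d$ for all $\ell$. If $\delta(H)\ge d$, then there is $L\in\N$ with $\mathsf N_H(\ell)\ge(\ell/L)^d$ for all $\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the group of relations with sum zero. If its rank is at most $d$, then its projection to some set of at most $d$ coordinates is injective. A factorization of length $\ell$ of a given element is determined by these coordinates, which lie in $[0,\ell]$.

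Now let $v_1,\ldots,v_d\in\Lambda_0$ be linearly independent, let $u$ be an atom, and put $L=\sum_i|v_i^+|$ and $j=\lfloor\ell/L\rfloor$. The $(j+1)^d$ vectors
\[
(\ell-jL)u+\sum_{i=1}^d\big(t_iv_i^++(j-t_i)v_i^-\big),\qquad t_1,\ldots,t_d\in[0,j],
\]
are distinct factorizations of length $\ell$ of one element.
\end{proof}

A monoid $H$ is \emph{Krull} if it has a \emph{divisor theory}. This is an embedding $H_{\red}\subset F=\mathcal F(P)$ such that $H_{\red}=F\cap\mathsf q(H_{\red})$ and every $p\in P$ is the greatest common divisor of finitely many elements of $H_{\red}$. A divisor theory is unique up to isomorphism. The elements of $P$ are the \emph{prime divisors}, and $\mathcal C(H)=\mathsf q(F)/\mathsf q(H_{\red})$ is the \emph{class group}, which we write additively. The definition shows that $H_{\red}$ is root closed and that for each $p\in P$ some $a\in H_{\red}$ has $p$-adic valuation $\mathsf v_p(a)=1$.

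We have $H_{\red}=\mathcal F(P\setminus P^*)\times H^*$, where
\begin{equation}\label{Hstar}
H^*=\Big\{a\in\mathcal F(P^*)\colon\sum_{p\in P^*}\mathsf v_p(a)[p]=0\Big\}
\end{equation}
has no prime elements, and $H^*\subset\mathcal F(P^*)$ is a divisor theory with class group $\mathcal C(H)$ (see \cite[Sections 1.2 and 2.4]{GHK}). Since $\Lambda(H)\cong\Lambda(H^*)$ by a map preserving the sum of entries, we may assume in all proofs that $H=H^*$.

The next lemma recovers the divisor theory from the relations. It is the standard description of the class group of a normal affine monoid (\cite{Ch}, \cite[Corollary 4.56]{BG}) in the form we need. For $\Lambda\subset\Z^A$ let $\Lambda^\perp=\{\lambda\in\Z^A\colon\lambda\cdot v=0\text{ for all }v\in\Lambda\}$.

\begin{lemma}\label{affine}
Let $A$ be a finite set and let $\Lambda\subset\Z^A$ be a subgroup satisfying \eqref{L1} such that $M=\Z^A/\Lambda$ is torsion-free. Suppose that the image $H_\Lambda$ of $\N_0^A$ in $M$ is root closed. Let $\Pi_\Lambda$ be the set of those nonzero vectors in $\Lambda^\perp\cap\N_0^A$ that have minimal support and whose entries have greatest common divisor $1$.
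\begin{enumerate}
\item $H_\Lambda$ is a reduced Krull monoid, $A$ maps bijectively onto its set of atoms, and $\Lambda(H_\Lambda)=\Lambda$.
\item The map $u+\Lambda\mapsto\prod_{p\in\Pi_\Lambda}p^{\,p\cdot u}$ is a divisor theory. The class group has the presentation \eqref{pres} with $\Pi=\Pi_\Lambda$.
\item The class group has torsion-free rank $|\Pi_\Lambda|-|A|+\rank\Lambda$, and its torsion subgroup is isomorphic to $\Lambda^\perp/\langle\Pi_\Lambda\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{L1}, the zero vector and each $a\in A$ are the only nonnegative vectors in their cosets. Hence $H_\Lambda$ is reduced, with set of atoms $A$ and group of relations $\Lambda$.

The cone spanned by $H_\Lambda$ in $M\otimes\R$ is therefore pointed, and its dual cone is $\R\Lambda^\perp\cap\R_{\ge0}^A$. The extreme rays of the latter are spanned by its nonzero vectors of minimal support. So $\Pi_\Lambda\subset\Lambda^\perp=\Hom(M,\Z)$ is the set of primitive forms defining the facets of the first cone. Root closedness gives $H_\Lambda=\{u\in M\colon p\cdot u\ge0\text{ for all }p\in\Pi_\Lambda\}$.

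For $p\in\Pi_\Lambda$ choose $f_p\in M$ in the relative interior of the facet of $p$, and $u_p\in M$ with $p\cdot u_p=1$. For large $k$ we have $u_p+kf_p\in H_\Lambda$, and $p$ is the greatest common divisor of the images of this element and of the $f_q$ with $q\ne p$. Thus the map is a divisor theory, and the class group $G$ fits into an exact sequence $0\to M\to\Z^{\Pi_\Lambda}\to G\to0$. This gives the presentation and the rank. Dualizing, we get $\Ext^1(G,\Z)\cong\Lambda^\perp/\langle\Pi_\Lambda\rangle$, and $\Ext^1(G,\Z)$ is isomorphic to the torsion subgroup of $G$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{3}

We begin with three lemmas. The first is a special case of a normality criterion of Seb\H o (see \cite[Proposition 3]{DHS}).

\begin{lemma}\label{congr}
Let $H$ be a reduced finitely generated Krull monoid, $\Lambda=\Lambda(H)$, and $n\in\N$. Every coset of $n\Lambda$ in $\Lambda$ contains a vector all of whose entries are greater than $-n$.
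\end{lemma}

\begin{proof}
Let $\pi\colon\Z^A\to\mathsf q(H)$ be the natural map, $v\in\Lambda$, and $u=\lceil v/n\rceil$. Since $nu-v\ge0$, we have $\pi(u)^n=\pi(nu-v)\in H$, and so $\pi(u)\in H$. Thus $u+\lambda\ge0$ for some $\lambda\in\Lambda$. Then $v+n\lambda\ge v-nu$, and all entries of $v-nu$ are greater than $-n$.
\end{proof}

\begin{lemma}\label{basis}
Let $H$ be a reduced finitely generated Krull monoid with $\mathsf r(H)=2$. Then $\Lambda=\Lambda(H)$ has a basis $(\rho,\sigma)$ such that all entries of $\rho$, $\sigma$, and $\rho+\sigma$ are at least $-1$.
\end{lemma}

\begin{proof}
Let $K$ be the convex set of all vectors in the plane $\R\Lambda$ whose entries are at least $-1$. Counting the prime divisors of each atom with multiplicity, we obtain a strictly positive vector orthogonal to $\Lambda$. Hence $K$ is bounded, and $Q=(K\cap\Lambda)\setminus\{0\}$ is finite. By \eqref{L1}, every $v\in Q$ has a positive entry and an entry equal to $-1$. In particular, no two elements of $Q$ lie on the same ray. By Lemma \ref{congr}, $Q$ meets all three nonzero cosets of $2\Lambda$.

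Since $|Q|\ge3$, at most one of the angles between cyclically consecutive elements of $Q$ is $\pi$ or more. So we can list $Q=\{v_1,\ldots,v_k\}$ counterclockwise in such a way that the angle from $v_i$ to $v_{i+1}$ is less than $\pi$ for all $i<k$. The triangle with vertices $0,v_i,v_{i+1}$ lies in $K$, so it contains no further point of $\Lambda$. Therefore $(v_i,v_{i+1})$ is a positively oriented basis of $\Lambda$, and
\[
v_{i-1}+v_{i+1}=c_iv_i\quad\text{with }c_i\in\Z\qquad(1<i<k).
\]
The entries on the left are at least $-2$. Looking at a positive and at a negative entry of $v_i$, we find $|c_i|\le2$. If all $c_i$ were even, then $Q$ would meet at most two cosets of $2\Lambda$. Hence $c_i=\pm1$ for some $i$. If $c_i=1$, then $(v_{i-1},v_{i+1})$ is the required basis.

If $c_i=-1$, then we have $w_1,w_2,w_3\in Q$ with sum zero, any two of which form a basis. If $-w_j\in Q$ for some $j$, then the other two vectors form the required basis. Assume that this happens for no $j$. Then for each $j$ there is an atom $a_j$ with $w_j(a_j)\ge2$. Since $w_1+w_2+w_3=0$, this forces $w_j(a_j)=2$ and $w_\nu(a_j)=-1$ for $\nu\ne j$. It follows that
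\[
v\mapsto\big(v(a_1),v(a_2),v(a_3)\big)
\]
is injective on $\Lambda$ and that all triples in its image have sum zero. By Lemma \ref{congr}, there is $v\in w_1-w_2+3\Lambda$ with all entries at least $-2$. Its triple is congruent to $(3,-3,0)$ modulo $3$, hence nonnegative, hence zero. Thus $v=0$, which contradicts $w_1-w_2\notin3\Lambda$.
\end{proof}

To a datum of type I, II, or III we attach the group $\Lambda=\Z\rho+\Z\sigma\subset\Z^A$, where
\begin{equation}\label{rs}
\rho=-\sum_{x\in X}x+\sum_{a\in Y\cup W}\alpha_aa\qquad\text{and}\qquad\sigma=-\sum_{y\in Y}y+\sum_{a\in X\cup W}\beta_aa .
\end{equation}
For type I we have $\sigma=0$. The vector $\rho+\sigma$ is negative exactly on $X_0\cup Y_0$, and
\begin{equation}\label{sum}
|(\rho+\sigma)^+|=|\alpha|+|\beta|-|X_1|-|Y_1| .
\end{equation}

\begin{lemma}\label{model}
For a datum of type I, II, or III, the group $\Lambda$ satisfies the assumptions of Lemma \ref{affine}. It has rank one for type I and rank two otherwise. The monoid $H_\Lambda$ has no prime elements, $\Pi_\Lambda=\Pi$, and $\mathcal C(H_\Lambda)$ has the isomorphism type stated in Theorem \ref{main1}.
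\end{lemma}

\begin{proof}
Fix $x_0\in X_0$ and, for types II and III, $y_0\in Y_0$. The pair $(\rho(a),\sigma(a))$ equals $(-1,0)$ at $x_0$ and $(0,-1)$ at $y_0$. So $\Lambda$ has the stated rank and $\Z^A/\Lambda$ is torsion-free.

Let $u\in\Z^A$ be such that a positive multiple of $u+\Lambda$ lies in $H_\Lambda$. Then $u+s\rho+t\sigma\ge0$ for some $s,t\in\Q$. For each $a$, at most one of $\rho(a),\sigma(a)$ is negative, and then it equals $-1$. Hence all entries of the integral vector $u+\lceil s\rceil\rho+\lceil t\rceil\sigma$ are greater than $-1$, so it is nonnegative. Thus $H_\Lambda$ is root closed. Every $a\in A$ lies in the support of $\rho$ or $\sigma$. So, once \eqref{L1} is verified, $H_\Lambda$ has no prime elements.

For type I, \eqref{L1} follows from $|X|,|\alpha|\ge2$. The support of a nonzero vector in $\Lambda^\perp\cap\N_0^A$ meets both $X$ and $W$, whence $\Pi_\Lambda=\Pi$. Let $e_{x,w}$ be the class of $w+\alpha_wx$. The relations \eqref{pres} read $\sum_xe_{x,w}=0$ for $w\in W$ and $\sum_w\alpha_we_{x,w}=0$ for $x\in X$. The first family eliminates the generators $e_{x_0,w}$ and makes the relation for $x_0$ redundant. So the class group is a direct sum of $|X|-1$ copies of $\Z^W/\Z(\alpha_w)_{w}\cong\Z^{|W|-1}\oplus C_n$.

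From now on the datum is of type II or III. The first two steps use only \eqref{ineq}, so in them the roles of $(X,\rho)$ and $(Y,\sigma)$ may be interchanged.

\smallskip
\noindent{\bf Step 1.} \emph{Condition \eqref{L1} holds.}
Let $v=s\rho+t\sigma\ne0$. If $s>0\ge t$, then $v$ is negative on $X$. If $t>0\ge s$, then $v$ is negative on $Y$. If $s,t>0$, then $v$ is negative at $x_0$ and at $y_0$. If $s=t<0$, then $|v^-|\ge2$ by \eqref{sum}. By symmetry, only the case $s<t\le0$ remains. Then $v(w)\le-\alpha_w$ for $w\in W$, and $v(y)=s\alpha_y-t\le(s-t)\alpha_y\le-\alpha_y$ for $y\in Y_1$. Thus $|v^-|\ge|\alpha|\ge2$.

\smallskip
\noindent{\bf Step 2.} \emph{We have $\Pi_\Lambda=\Pi$.}
Substitution shows that the vectors (P1)--(P4) are orthogonal to $\rho$ and $\sigma$. In each of them the first term has coefficient $1$. The other two terms belong to an element of $X$ and an element of $Y$, at least one of which lies in $X_0\cup Y_0$, so their pairs $(\rho(a),\sigma(a))$ are linearly independent. Hence the vector spans the space of all vectors orthogonal to $\Lambda$ that vanish outside its support. This proves $\Pi\subset\Pi_\Lambda$.

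Conversely, let $\lambda\in\Lambda^\perp\cap\N_0^A$ have support $I\ne\emptyset$. It suffices to find a vector of $\Pi$ with support in $I$.

Suppose that there are $x\in I\cap X_1$ and $y\in I\cap Y_1$. If $\alpha_y\beta_x=1$, then $x+y\in\Pi$. Otherwise $\rho+\sigma$ is positive at $x$ or at $y$, so $\lambda\cdot(\rho+\sigma)=0$ shows that $I$ meets $X_0\cup Y_0$. Then a vector (P3) or (P4) has its support in $I$.

By symmetry we may now assume that $I\cap X_1=\emptyset$. Then
\[
\sum_{x\in X_0}\lambda(x)=\sum_{a\in Y\cup W}\alpha_a\lambda(a)\qquad\text{and}\qquad\sum_{y\in Y}\lambda(y)=\sum_{w\in W}\beta_w\lambda(w).
\]
Since $\lambda\ne0$, these equations show that there is some $w\in I\cap W$. Choose $y\in Y$, taking $y\in I$ if $\beta_w>0$, as the second equation allows. Choose $x'\in X_0$, taking $x'\in I$ if $\alpha_w+\beta_w\alpha_y>0$, as the first equation allows. The resulting vector (P2) has its support in $I$.

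\smallskip
\noindent{\bf Step 3.} \emph{The class group.}
By Lemma \ref{affine}.3 we only need to compute the finite group $T=\Lambda^\perp/\langle\Pi\rangle$. Deleting the entries at $x_0$ and $y_0$ is an isomorphism $\Lambda^\perp\to\Z^{A\setminus\{x_0,y_0\}}$. So $T$ is generated by $A$, subject to $x_0=y_0=0$ and to the vanishing of (P1)--(P4).

Taking $x=x_0$ and $y'=y_0$ in (P1), we get $w=0$ for all $w\in W$. Next we take $x'=x_0$ and $y'=y_0$ in (P1)--(P4) and subtract the results from the general relations. We find that $T$ is generated by $X\cup Y$, subject to $x_0=y_0=0$ and
\begin{align*}
&\alpha_wx=\beta_wy=0,&&\beta_w\alpha_yx'=\alpha_w\beta_xy'=0&&(x\in X,\ y\in Y),\\
&x+\beta_xy=y+\alpha_yx=0,&&(\alpha_y\beta_x-1)x'=(\alpha_y\beta_x-1)y'=0&&(x\in X_1,\ y\in Y_1),
\end{align*}
where $w\in W$, $x'\in X_0$, and $y'\in Y_0$.

For type II the second line is empty and $X=X_0$. The first line then says that $n'x=0$ for $x\in X$ and $ny=0$ for $y\in Y$. Hence $T\cong C_{n'}^{|X|-1}\oplus C_n^{|Y|-1}$.

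Consider type III. Each $x'\in X_0\setminus\{x_0\}$ generates a direct summand, of order $\gcd\{\alpha_w,\beta_w\alpha_y,\alpha_y\beta_x-1\}$. This number equals $n$, because $\beta_w=\beta_x(\beta_w\alpha_y)-\beta_w(\alpha_y\beta_x-1)$. The same holds for each $y'\in Y_0\setminus\{y_0\}$.

The remaining summand $T'$ has the generators $X_1\cup Y_1$ and the relations in the left column. Any one of these generators generates $T'$, and the relations give $nT'=0$. Since $\alpha_y\beta_x\equiv1\pmod n$ for all $x\in X_1$ and $y\in Y_1$, the assignment $x\mapsto1$, $y\mapsto-\alpha_y$ defines an epimorphism $T'\to\Z/n\Z$. Thus $T'\cong C_n$ and $T\cong C_n^{|X_0|+|Y_0|-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We assume that $H=H^*$. By Lemma \ref{growth}, each of (a) and (b) is equivalent to $\delta(H)\le1$.

\smallskip
\noindent{\bf Step 1.} Let a datum of type I, II, or III be given. By Lemmas \ref{affine} and \ref{model}, $H_\Lambda$ is a Krull monoid with $P^*=\Pi$, and its class group has the presentation \eqref{pres} and the stated isomorphism type. The entries of $\rho$ have sum $|\alpha|-|X|$, and those of $\sigma$ have sum $|\beta|-|Y|$. For type I we therefore have $\delta(H_\Lambda)=0$ if $|\alpha|\ne|X|$, and $\delta(H_\Lambda)=1$ otherwise. For types II and III we have $\delta(H_\Lambda)=1$ if $(|\alpha|,|\beta|)\ne(|X|,|Y|)$, and $\delta(H_\Lambda)=2$ otherwise.

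If $H$ satisfies (c) for this datum, then $H\cong H_\Lambda$ by \eqref{Hstar}. This proves that (c) implies $\delta(H)\le1$, and it proves all statements following (c).

\smallskip
\noindent{\bf Step 2.} Suppose that $\delta(H)\le1$, so that $\mathsf r(H)\in\{1,2\}$. Every atom lies in the support of a relation, and hence the set $A$ of atoms is finite. By Step 1 and the uniqueness of divisor theories, it suffices to show that $\Lambda(H)$ is the group attached to a datum of type I, II, or III.

Let $\mathsf r(H)=1$. Lemma \ref{congr} with $n=2$ gives a nonzero relation $\rho$ whose entries are at least $-1$. By \eqref{L1} it has an entry $-1$, so it generates $\Lambda(H)$. Let $X$ and $W$ be the sets on which $\rho$ is negative and positive, and put $\alpha_w=\rho(w)$. By \eqref{L1}, this is a datum of type I.

Let $\mathsf r(H)=2$, and choose $(\rho,\sigma)$ as in Lemma \ref{basis}. The sets $X=\{a\colon\rho(a)=-1\}$ and $Y=\{a\colon\sigma(a)=-1\}$ are nonempty and disjoint. With $W=A\setminus(X\cup Y)$, the equations \eqref{rs} define a datum. Since $\rho+\sigma$ has a negative entry, $X_0\cup Y_0\ne\emptyset$, and by symmetry we may assume that $X_0\ne\emptyset$.

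If $Y_0=\emptyset$, we replace $\rho$ by $\rho+\mu\sigma$, where $\mu=\min\{\alpha_y\colon y\in Y\}\ge1$. The new vector equals $-1$ on $X_0$, is nonnegative elsewhere, and vanishes at some element of $Y$. So the new basis again defines a datum, and now $X_0$ and $Y_0$ are both nonempty.

Applying \eqref{L1} to $\pm\rho$, $\pm\sigma$, and $-(\rho+\sigma)$, we obtain \eqref{ineq}. After interchanging $\rho$ and $\sigma$ if necessary, the datum is of type II or III.
\end{proof}

The proof rests on a basis of $\Lambda(H)$ whose negative parts are squarefree with disjoint supports. Such a basis need not exist when $\mathsf r(H)=3$. Indeed, by \eqref{L1} it would require six atoms, whereas the Krull monoid $\{p^iq^j\colon 4\mid i+j\}\subset\mathcal F(\{p,q\})$ has five atoms and $\mathsf r(H)=3$.

\section{Proof of Theorem \ref{main2} and of the corollaries}\label{4}

Let $H=H^*$ be a Krull monoid with torsion class group such that $P^*$ is finite. We put $n_p=\ord([p])\ge2$ for $p\in P^*$, and
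\[
R=\{a\in H\colon\mathsf v_p(a)<n_p\text{ for all }p\in P^*\},\qquad\Gamma=\mathsf q(H)/\langle p^{n_p}\colon p\in P^*\rangle .
\]
The set $R$ is a system of representatives for the finite group $\Gamma$, and we use it to regard functions on $\Gamma$ as functions on $R$. The atoms outside $R$ are precisely the elements $p^{n_p}$. Since $\mathsf q(H)$ has rank $|P^*|$, it follows that
\begin{equation}\label{count}
\mathsf r(H)\ \text{ is the number of atoms of $H$ lying in $R$.}
\end{equation}
For $p\in P^*$ we define $\chi_p\in\widehat\Gamma=\Hom(\Gamma,\Q/\Z)$ by $\chi_p(a)=\mathsf v_p(a)/n_p+\Z$. As $\mathsf v_p$ takes the value $1$ on $H$, the character $\chi_p$ has order $n_p$.

\begin{lemma}\label{key}
The set $S=\{\chi_p\colon p\in P^*\}$ has at most $\mathsf r(H)$ elements.
\end{lemma}

\begin{proof}
Let $V$ be the complex vector space of all $f\colon\Gamma\to\C$ such that
\[
f(ab)=f(a)+f(b)\qquad\text{whenever }a,b,ab\in R,
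\]
where the product is taken in $H$. Every divisor in $H$ of an element of $R$ lies in $R$. So $f\in V$ is determined by its values on the atoms in $R$, and $\dim V\le\mathsf r(H)$ by \eqref{count}. We shall find $|S|$ linearly independent functions in $V$.

For $\chi\in S$, let $f_\chi(\gamma)\in[0,1)$ be the fractional part of $\chi(\gamma)$. On $R$ we have $f_{\chi_p}=\mathsf v_p/n_p$, whence $f_\chi\in V$. The functions $E_\psi=\exp(2\pi i\psi)$, for $\psi\in\widehat\Gamma$, form a basis of the space of all functions on $\Gamma$. For a cyclic subgroup $C\subset\widehat\Gamma$, let $S_C$ be the set of elements of $S$ that generate $C$. We use the following assertion.

\smallskip
\noindent{\bf A.} \emph{If $S_C\ne\emptyset$, then there are functions $g_\chi\in V$, for $\chi\in S_C$, which lie in the span of $\{E_\psi\colon\psi\in C\}$ and whose projections to the span of $\{E_\psi\colon\langle\psi\rangle=C\}$ are linearly independent.}

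\smallskip
Granting {\bf A}, suppose that the $g_\chi$, for $\chi\in S$, satisfy a nontrivial linear relation. Let $C$ be maximal among the groups $\langle\chi\rangle$ for which $g_\chi$ occurs in it. A generator of $C$ lies in none of the other groups that occur. Projecting to the span of $\{E_\psi\colon\langle\psi\rangle=C\}$, we get a contradiction to {\bf A}. Hence $|S|\le\dim V$, and it remains to prove {\bf A}.

\smallskip
\noindent{\bf Case 1.} \emph{There is $\chi_0\in S_C$ with $-\chi_0\in S_C$} (we allow $\chi_0=-\chi_0$).

The function $f_{\chi_0}+f_{-\chi_0}\in V$ equals $0$ on the kernel of $\chi_0$ and $1$ elsewhere. So, if $a,b,ab\in R$, then one of $a,b$ lies in the kernel of $\chi_0$, and thus in the kernel of every $\chi\in C$. This implies that $g_\chi=E_\chi-1$ lies in $V$ for all $\chi\in S_C$. The projections of these functions are the $E_\chi$, which are independent.

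\smallskip
\noindent{\bf Case 2.} \emph{$S_C\cap(-S_C)=\emptyset$.}

Then $n=|C|\ge3$, and we take $g_\chi=f_\chi$. The finite Fourier expansion of the fractional part on $\frac1n\Z/\Z$ gives
\[
f_\chi=\frac{n-1}{2n}+\sum_{j=1}^{n-1}c_jE_{j\chi},\qquad\text{where}\quad c_j=\frac1{2n}\Big(-1+i\cot\frac{\pi j}{n}\Big).
\]
Fix a generator $\psi$ of $C$ and put $U=(\Z/n\Z)^\times$. Let $z\colon U\to\C$ be supported on $\{u\colon u\psi\in S_C\}$, and suppose that $\sum_uz(u)f_{u\psi}$ has projection zero. This means that $\sum_uz(u)c_{tu^{-1}}=0$ for all $t\in U$. Subtracting the equations for $t$ and $-t$, we get
\[
\sum_{u\in U}z(u)\cot\frac{\pi tu^{-1}}{n}=0\qquad(t\in U).
\]
Let $\omega$ be an odd Dirichlet character modulo $n$, not necessarily primitive. Multiplying by $\omega(t)$ and summing over $t$ gives
\[
\Big(\sum_{u\in U}z(u)\omega(u)\Big)\Big(\sum_{j\in U}\omega(j)\cot\frac{\pi j}n\Big)=0 .
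\]
By the partial fraction expansion of the cotangent, the second factor equals $\frac{2n}{\pi}L(1,\omega)$, and this is nonzero by Dirichlet's theorem. Hence $z$ is orthogonal to all odd characters of $U$, which means that $z(-u)=z(u)$ for all $u$. Since $S_C\cap(-S_C)=\emptyset$, we conclude that $z=0$.
\end{proof}

Case 2 is the argument behind the terminal lemma, and the linear relations among the $f_\chi$ were determined in \cite{Ce}. These functions are not independent in general. The additional functions found in Case 1 make up for the loss and give the sharp bound.

\begin{proof}[Proof of Theorem \ref{main2}]
We assume that $H=H^*$, and we let $A$ be its set of atoms.

1. If $\delta(H)$ is finite, then so is $\mathsf r(H)$. Since every atom lies in the support of a relation, $A$ is finite. Every prime divisor divides an atom, so $P^*$ is finite. Conversely, if $P^*$ is finite, then the antichain $A\subset\mathcal F(P^*)$ is finite by Dickson's lemma, and $\delta(H)$ is finite.

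Let $p_0,\ldots,p_k$ be distinct prime divisors in one nonzero class. The element $p_0\notin H$ is a greatest common divisor of elements of $H$, and hence of atoms. So there are distinct $a,b\in\mathcal F(P^*)$ such that $p_0a$ and $p_0b$ are atoms. By \eqref{Hstar}, all $p_ia$ and $p_ib$ are atoms as well.

We regard $\Z^{(A)}$ as the additive subgroup of the polynomial ring $\Z[P^*]$ spanned by the monomials in $A$. The equation $(p_ib)(p_0a)=(p_ia)(p_0b)$ in $H$ yields the relation
\[
p_ib+p_0a-p_ia-p_0b=(p_i-p_0)(b-a),
\]
whose entries have sum zero. Since $\Z[P^*]$ is a domain, these relations are linearly independent for $i\in[1,k]$. Thus $k\le\delta(H)$.

\smallskip
2. We proceed in three steps.

\noindent{\bf Step 1.} Suppose that $P^*$ has a labelling satisfying (S1), with any $m\in\N$. An element $\prod p_{i,j}^{x_{i,j}}$ with $x_{i,j}\in[0,n_i-1]$ has class
\[
\sum_{i=1}^mx_{i,0}h_i+\sum_{i=1}^m\sum_{j=1}^{k_i}(x_{i,j}-x_{i,0})e_{i,j}.
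\]
By (S1), $R$ therefore consists of the elements $\prod_i(p_{i,0}\cdot\ldots\cdot p_{i,k_i})^{y_i}$ with $y_i\in[0,n_i-1]$ and $\sum_iy_ih_i=0$. The atoms among them correspond to the minimal nonzero solutions $y$. By \eqref{count}, condition (S3) is equivalent to $\mathsf r(H)=r$.

The value of $\delta(H)$ follows from the classical cross number criterion for half-factoriality (see \cite[Section 6.7]{GHK}), whose proof we recall. Put $\mathsf k(a)=\sum_p\mathsf v_p(a)/n_p$. If $\mathsf k(u)=1$ for all atoms $u$, then all factorizations of $a$ have length $\mathsf k(a)$. Conversely, if $N$ is a common multiple of the $n_p$ and $u$ is an atom, then $u^N$ has factorizations of lengths $N$ and $N\mathsf k(u)$. So $H$ is half-factorial if and only if $\mathsf k=1$ on all atoms. The atoms $p^{n_p}$ have $\mathsf k=1$, and the atom belonging to $y$ has $\mathsf k=\sum_i(k_i+1)y_i/n_i$.

\smallskip
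\noindent{\bf Step 2.} Suppose that $\mathsf r(H)=r$. Then $P^*$ is finite by 1. Let $\{p_{i,0},\ldots,p_{i,k_i}\}$, for $i\in[1,m]$, be the fibres of the map $p\mapsto\chi_p$. Lemma \ref{key} gives $m\le r$. Since $\chi_p$ has order $n_p$, all classes $e_{i,0},\ldots,e_{i,k_i}$ have the same order $n_i$. By the choice of the fibres, for all integers $x_{i,j}$,
\begin{equation}\label{twin}
\sum_{i,j}x_{i,j}e_{i,j}=0\quad\text{implies}\quad x_{i,j}\equiv x_{i,0}\pmod{n_i}\quad\text{for all }i,j .
\end{equation}
The $h_i$ and the $e_{i,j}$ with $j\ge1$ generate $\mathcal C(H)$. If $\sum_iy_ih_i+\sum_i\sum_{j\ge1}z_{i,j}e_{i,j}=0$, then \eqref{twin} shows that $n_i\mid z_{i,j}$ for all $i,j$. This proves (S1).

For $i\in[1,m]$, choose $a\in H$ with $\mathsf v_{p_{i,0}}(a)=1$. By \eqref{twin} we have $\sum_\nu\mathsf v_{p_{\nu,0}}(a)h_\nu=0$, which proves (S2). Condition (S3) follows from Step 1.

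\smallskip
\noindent{\bf Step 3.} Let $G$ be a finite abelian group with a family $(e_{i,j})$ satisfying (S1) and (S2). Take distinct symbols $p_{i,j}$, assign to them the classes $e_{i,j}$, and define a monoid by \eqref{Hstar}. Since $G$ is finite, the quotient group of this monoid is the kernel of the epimorphism $\mathsf q(\mathcal F(P^*))\to G$. By (S2), for each $i$ there is a solution $y\ge0$ of $\sum_\nu y_\nu h_\nu=0$ with $y_i=1$. Then $p_{i,j}$ is the greatest common divisor of $p_{i,j}^{n_i}$ and $\prod_\nu(p_{\nu,0}\cdot\ldots\cdot p_{\nu,k_\nu})^{y_\nu}$. So we have a divisor theory with class group $G$ and the prescribed classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For 1 and 2 we may assume that $H$ is not factorial.

1. This can be read off from the list of class groups in Theorem \ref{main1}.

2. Theorem \ref{main2}.2 applies with $m\le\mathsf r(H)\le d+1$. The orders in question are $n_1,\ldots,n_m$. By (S2), the group $\langle h_1,\ldots,h_m\rangle$ is a direct sum of at most $m-1$ cyclic groups. By (S1), it has a complement isomorphic to $\bigoplus_{i=1}^mC_{n_i}^{k_i}$. This gives at most $2m-1\le2d+1$ homocyclic summands.

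3. For $n\ge2$ and $k\ge1$, the datum of type I with $|W|=1$, $|\alpha|=n$, and $|X|=k+1$ gives a Krull monoid with class group $C_n^k$ and $\mathsf r=1$. The class group and the group of relations of a finite product are the direct sums of those of the factors. So a product $H'$ of at most $d$ such monoids has the required class group, and $\delta(H')\le\mathsf r(H')\le d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We have $\delta(H)\le1$ if and only if either $\mathsf r(H)=1$, or $\mathsf r(H)=2$ and $H$ is not half-factorial. By Theorem \ref{main2}.2 we only need to consider labellings satisfying (S1) and (S2) with $m\le2$. By Step 1 of its proof, $\mathsf r(H)$ is then the number of minimal solutions in (S3). If $m=1$, then $h_1=0$ and $\mathsf r(H)=1$.

Let $m=2$. By (S2), $h_1$ and $h_2$ generate the same cyclic group, whose order $t$ divides $n_1$ and $n_2$. The solutions of $y_1h_1+y_2h_2=0$ form a lattice $L$ of index $t$ in $\Z^2$. The minimal nonzero elements of $L\cap\N_0^2$ are $(t,0)$, $(0,t)$, and some number $s$ of points in $[1,t-1]^2$. Hence
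\[
\mathsf r(H)=s+|\{i\in[1,2]\colon n_i>t\}| .
\]
If $t=1$, then $s=0$ and $\mathsf r(H)=2$, with minimal solutions $(1,0)$ and $(0,1)$.

Let $t\ge2$. Then there are minimal solutions $(s_1,1)$ and $(1,s_2)$ in $[1,t-1]^2$, and $s_1s_2\equiv1\pmod t$. So either $s_1=s_2=1$ or $s_1,s_2\ge2$. In the first case $h_2=-h_1$ and $s=1$. Then $\mathsf r(H)=2$ if and only if, after renumbering, $n_1=t<n_2$, and the minimal solutions in (S3) are $(1,1)$ and $(0,t)$.

In the second case $s\ge2$, so $\mathsf r(H)=2$ if and only if $s=2$ and $n_1=n_2=t$. We have $s=2$ if and only if $L$ has no point in $B=[1,s_1-1]\times[1,s_2-1]$. If $s_1s_2-1>t$, then $(s_1,1)$ and $(1,s_2)$ do not form a basis of $L$. The triangle which they span with the origin then contains a further point of $L$, and this point lies in $B$. If $s_1s_2-1=t$, then they do form a basis. The first coordinate of $y\in B$ in this basis is $(s_2y_1-y_2)/t$, which lies strictly between $0$ and $1$, so $y\notin L$. Thus $s=2$ if and only if $t=s_1s_2-1$.

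This gives three families with $\mathsf r(H)=2$. In each of them, $H$ is half-factorial if and only if both minimal solutions satisfy $(k_1+1)y_1/n_1+(k_2+1)y_2/n_2=1$. Solving these two linear equations for $(k_1,k_2)$ gives the pairs excluded in (a), (b), and (c).
\end{proof}

\end{document}
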